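\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Gaussian Minimality of Fermionic Mutual Information and Rigidity of the Informational Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the informational distance $d_E=1/\sqrt I$ of a fermionic chain is constrained by the mutual information between blocks, at any interaction strength and without a power-law ansatz. The constraint follows from an extremal principle, which we prove: among all fermionic states with a given two-point function, pure or mixed, the Gaussian state has the least mutual information between any two sets of modes. We apply it to translation-invariant chains with sufficiently decaying density correlations. If adjacent blocks of length $L$ share information $(c/3)\ln L$, then a metric $d_E$ is necessarily asymptotically linear, $d_E(r)\sim\bar Gr$, and its scale obeys $c\,\bar G^2\ge12n(1-n)$ at filling $n$. The metric window $0<X\le2$ for $I\sim r^{-X}$ therefore collapses to the single point $X=2$. Any exponent $X<2$ requires block information of order at least $L^{2-X}$. Explicit half-filled states show that both bounds are optimal.
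\end{abstract}

\maketitle

\section{Introduction}

Mutual information measures the total correlation between two parts of a many-body system. Between adjacent blocks of a short-range chain, it stays bounded in thermal states~\cite{WVHC} and grows logarithmically at conformal critical points~\cite{CC}. Between distant sites it typically decays, and the rate of decay is usually treated as separate data.

Leighton-Trudel~\cite{LT1,LT2} converted the two-site mutual information $I(r)$ into a distance $d_E=K_0/\sqrt I$; we set $K_0=1$. For a pure power law $I\propto r^{-X}$, this distance is a metric when $0<X\le2$. Its local scale $G=\partial_rd_E$ obeys $G\propto I^\kappa$ with $\kappa=1/X-1/2$, and so is uniform only at $X=2$. These statements presuppose a power law. They allow every exponent in the metric window and place no condition on the value of $G$.

In this Letter, we show that Fermi statistics constrains both $X$ and $G$. We use the fermionic (Jordan--Wigner) mutual information, as do the exact benchmarks of Refs.~\cite{LT1,LT2}. All states commute with fermion parity, logarithms are natural, and $D$ denotes relative entropy. We write $\rho^{\rm G}$ for the Gaussian state with the same two-point functions as $\rho$.

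\begin{theorem}[Gaussian minimality]\label{t1}
Let $A$ and $B$ be disjoint finite sets of fermionic modes. For every state $\rho$ and every full-rank Gaussian state $\tau$ on $A\cup B$,
\begin{equation}\label{super}
D(\rho\|\tau)\ge D(\rho_A\|\tau_A)+D(\rho_B\|\tau_B).
\end{equation}
Consequently, every state $\rho$ satisfies
\begin{equation}\label{min}
I(A{:}B)_\rho\ \ge\ I(A{:}B)_{\rho^{\rm G}}\ \ge\ 4\sum_{x\in A,\,y\in B}\Big(|\langle c_x^\dagger c_y\rangle|^2+|\langle c_xc_y\rangle|^2\Big).
\end{equation}
\end{theorem}

Now take a translation-invariant state of spinless fermions on $\mathbb Z$, with filling $0<n<1$. Let $\mathcal I(L)$ be the mutual information between two adjacent blocks of $L$ sites, and put
\begin{equation}
v=n(1-n),\qquad Q(r)=\langle n_0n_r\rangle-n^2,\qquad c=\liminf_{L\to\infty}\frac{3\,\mathcal I(L)}{\ln L}.
\end{equation}
In a conformal ground state, $c$ is the central charge~\cite{CC}.

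\begin{theorem}[Rigidity of the distance]\label{t2}
Suppose that $\sum_{r\ge1}rQ(r)^2<\infty$. For every $\epsilon>0$ there is a constant $b$ such that, for all $L$,
\begin{equation}\label{cost}
\mathcal I(L)\ge4v(1-\epsilon)\sum_{r=1}^{L}\frac{r}{d_E(r)^2}-b .
\end{equation}
This has two consequences.

(a) If $I(r)\ge a\,r^{-X}$ for large $r$, with $a>0$ and $X<2$, then $X>1$ and $\mathcal I(L)\ge a'L^{2-X}$ for large $L$, with $a'>0$.

(b) Suppose that $d_E$ is finite and $d_E(r+r')\le d_E(r)+d_E(r')$ for all $r,r'\ge r_1$. Then $\bar G=\lim_{r\to\infty}d_E(r)/r$ exists and $c>0$. If $c<\infty$, then
\begin{equation}\label{Gbound}
\bar G\ge\sqrt{12v/c}>0,\qquad d_E(r)\ge\bar Gr\quad(r\ge r_1).
\end{equation}
At half filling, the exponent $2-X$ is attained for every $1<X<2$, and the constant $12$ is optimal for every value of $\bar G$.
\end{theorem}

Reference~\cite{LT2} identifies $X=2$ by requiring the distance to be both metric and uniform. Part (b) shows that, when $c$ is finite, the triangle inequality alone forces asymptotic uniformity.

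The first inequality in Eq.~(\ref{min}) says that the non-Gaussianity $D(\rho\|\rho^{\rm G})$ is superadditive. The closest earlier result known to us is due to Gottlieb and Mauser~\cite{GM}, who proved superadditivity of its number-conserving version when the one-body correlations between $A$ and $B$ vanish. Monotonicity under discarding modes is also known~\cite{GM,Tarabunga}. For general reference states, Capel, Lucia and P\'erez-Garc\'ia~\cite{CLP} proved Eq.~(\ref{super}) with an extra factor on the left, which exceeds one unless $\tau$ is a product. We remove that factor for all fermionic Gaussian states, however strongly correlated. Bosonic Gaussian states are extremal for several other quantities~\cite{WGC}, but they do not minimize mutual information~\cite{Park}. Quadratic lower bounds on entropy are familiar for free fermions~\cite{Wolf}; Eq.~(\ref{min}) needs no assumption of freeness.

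\section{The Gaussian Minimality Relation}

We first fix notation; see Ref.~\cite{Bravyi} for the Gaussian formalism. The Majorana operators obey $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. The covariance matrix $M_{ab}=\langle\gamma_a\gamma_b\rangle-\delta_{ab}$ is Hermitian and antisymmetric, with $\|M\|\le1$. A Gaussian state obeys Wick's rule, $\langle\prod_{a\in J}\gamma_a\rangle=\Pf M_J$, for each even set $J$ in increasing order. Its marginals are Gaussian, and it is pure exactly when $M^2=1$.

An orthogonal change of Majorana operators brings a Gaussian state $\tau$ to \emph{normal form}. This is a product of one-mode states with probabilities $(1\pm\nu_j)/2$, where $\pm\nu_j$ are the eigenvalues of $M$. If $\|M\|<1$, then $\tau$ has full rank and $\ln\tau$ is quadratic. We order the modes part by part, so that even operators of different parts act on different tensor factors. Finally, $\|\cdot\|_2$ is the Hilbert--Schmidt norm and
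\begin{equation}
\|O\|_\tau=\|\tau^{1/4}O\,\tau^{1/4}\|_2 .
\end{equation}

The central step is a bound on a sum of Pfaffians. It uses the standard replica estimate for overlaps with product vectors~\cite{Harrow}, together with the locally tree-like structure of random graph covers, an idea familiar from the Bethe approximation~\cite{Vontobel}.

\textbf{Step 1: Short cycles are rare.} We begin with a routine estimate for random permutations.

\begin{lemma}\label{l1}
Let $\pi_1,\pi_2,\pi_3$ be independent uniform permutations of $k$ points. Let $f$ count the pairs $(w,x)$ in which $w$ is a nontrivial reduced word of length at most $\ell$ in the $\pi_i^{\pm1}$, and $x$ is a fixed point of $w$. Then $\sup_k\mathbb E\,e^{\lambda f}<\infty$ for all $\ell$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Draw an edge labelled $i$ from each $x$ to $\pi_i(x)$. Every vertex has degree six. Take a largest family of vertex-disjoint cycles of length at most $\ell$, ignoring orientation and allowing loops and double edges. Let $t$ be its size.

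A pair $(w,x)$ gives a closed non-backtracking walk from $x$. This walk contains a cycle of length at most $\ell$, which must meet the family. Thus $x$ is within distance $\ell$ of the family, and $f\le a_1t$ with $a_1$ depending only on $\ell$.

An ordered list of $j$ disjoint cycles with given lengths, summing to $q$, can be specified in at most $(6k)^q$ ways. Any $p$ prescribed values of one permutation occur with probability at most $(k-p)!/k!\le(e/k)^p$. All $q$ edges are therefore present with probability at most $(e/k)^q$. Summing over lengths and dividing by the $j!$ orderings gives
\[
\mathbb P(t\ge j)\le a_2^j/j!,\qquad a_2=\sum_{p=1}^{\ell}(6e)^p .
\]
Hence $\mathbb E\,e^{\lambda f}\le\exp(a_2e^{\lambda a_1})$.
\end{proof}

\textbf{Step 2: A Pfaffian bound.} Split $N$ indices into three consecutive groups, and write $K_{ij}$ for the corresponding blocks of a matrix $K$.

\begin{lemma}\label{l2}
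Let $K$ be Hermitian and antisymmetric, with $K_{ii}=0$. Suppose that, for some positive diagonal matrix $g$, the matrix $R=g^{-1/2}Kg^{1/2}$ satisfies
\begin{equation}\label{row}
\sum_jR_{ij}R_{ij}^\dagger\le1\qquad(i=1,2,3).
\end{equation}
Let $u^i$ be a unit vector indexed by the even subsets of group $i$. Then
\[
\zeta=\sum_{J_1,J_2,J_3}u^1_{J_1}u^2_{J_2}u^3_{J_3}\Pf K_{J_1\cup J_2\cup J_3}
\]
satisfies $|\zeta|\le1$.
\end{lemma}

\begin{proof}
By continuity we may replace $K$ with $sK$, where $0<s<1$. The right side of Eq.~(\ref{row}) then becomes $s^2$.

Work in the exterior algebra on generators $\xi_a$, with the monomials $\xi_J$ orthonormal. Put
\[
T(K)=\exp\Big(\tfrac12\sum_{a,b}K_{ab}\xi_a\xi_b\Big)=\sum_J\Pf K_J\,\xi_J .
\]
Then $\zeta=\langle u,T(K)\rangle$, where $u$ is the product of the three even unit elements $\sum_J\overline{u^i_J}\,\xi_J$. We use the standard overlap formula~\cite{Onishi}
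\[
\langle T(K'),T(K'')\rangle^2=\det(1+K'^\dagger K''),
\]
valid for all complex antisymmetric $K'$ and $K''$.

Take $k$ copies of the generators. Let $\hat K=K\otimes1_k$ and $\hat R=R\otimes1_k$, and let $\hat u$ be the product of the $k$ copies of $u$. Then $\langle\hat u,T(\hat K)\rangle=\zeta^k$.

The matrix $U=\bigoplus_i1\otimes\pi_i$ permutes the copies separately within each group. It induces a unitary on the exterior algebra that sends $T(\hat K)$ to $T(U\hat KU^{-1})$. This unitary fixes $\hat u$, because the $3k$ even factors of $\hat u$ commute. Its average over the $\pi_i$ is thus an orthogonal projection fixing $\hat u$. Cauchy--Schwarz gives
\begin{equation}\label{rep}
|\zeta|^{2k}\le\mathbb E\,\langle T(\hat K),T(U\hat KU^{-1})\rangle\le\mathbb E\,|\det(1+W)|^{1/2},\qquad W=\hat RU\hat RU^{-1}.
\end{equation}
We could replace $\hat K$ by $\hat R$ in the determinant because $g\otimes1_k$ commutes with $U$.

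Since $R_{ii}=0$, the $(i_0,i_{2j})$ block of $W^j$ is $\sum_pR_p\otimes w_p$. The sum runs over paths $p=(i_0,i_1,\dots,i_{2j})$ whose consecutive entries differ, and
\[
R_p=R_{i_0i_1}\cdots R_{i_{2j-1}i_{2j}},\qquad
w_p=\pi_{i_1}\pi_{i_2}^{-1}\cdots\pi_{i_{2j-1}}\pi_{i_{2j}}^{-1}.
\]
Each $w_p$ is a nontrivial reduced word. Different paths with the same starting point give different words.

Fix $m\ge1$ and define $f$ as in Lemma~\ref{l1}, with $\ell=4m$. The trace of a permutation matrix counts its fixed points. Therefore
\begin{equation}\label{traces}
|\tr W^j|\le a_3f\quad(1\le j<2m),\qquad
\|W^m\|_2^2\le k\sum_p\|R_p\|_2^2+a_3f,
\end{equation}
where $a_3$ depends only on $R$ and $m$, and the last sum covers all paths of $2m$ steps. In the second bound, the terms with $p\ne p'$ involve the nontrivial words $w_p^{-1}w_{p'}$. Applying Eq.~(\ref{row}) once for each step gives $\sum_p\|R_p\|_2^2\le Ns^{4m}$.

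Every complex number $z$ satisfies
\[
\ln|1+z|\le\operatorname{Re}\sum_{j=1}^{2m-1}\frac{(-1)^{j+1}z^j}{j}+2m|z|^{2m}.
\]
For $|z|\le1$ this follows from the Weierstrass estimate $|1-(1-y)\exp\sum_{j<2m}y^j/j|\le|y|^{2m}$ at $y=-z$ (Ref.~\cite{RudinBook}, Lemma 15.8). For $|z|>1$, the logarithm and each term of the sum are at most $|z|^{2m}$, the latter in absolute value.

Sum this inequality over the eigenvalues $z$ of $W$. Schur's inequality gives $\sum|z|^{2m}\le\|W^m\|_2^2$, so Eq.~(\ref{traces}) yields
\[
\ln|\det(1+W)|\le2mkNs^{4m}+4ma_3f .
\]
Insert this in Eq.~(\ref{rep}), take the $k$th root, and let $k\to\infty$. By Lemma~\ref{l1}, $|\zeta|^2\le\exp(mNs^{4m})$. Letting $m\to\infty$ gives $|\zeta|\le1$.
\end{proof}

\textbf{Step 3: Products of observables.} The Pfaffian bound translates into a norm inequality for Gaussian states.

\begin{lemma}\label{l3}
Let $\tau$ be a full-rank Gaussian state on $A\cup B$. For all even operators $O_A$ on $A$ and $O_B$ on $B$,
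\[
\|O_AO_B\|_\tau\le\|O_A\|_{\tau_A}\|O_B\|_{\tau_B}.
\]
\end{lemma}

\begin{proof}
Pair each normal mode of $\tau$ with one mode of an auxiliary system $E$. This gives a Gaussian purification $\Psi=\sum_\alpha\sqrt{p_\alpha}\,|\alpha\rangle|\alpha\rangle$, written in occupation bases with signs absorbed into the basis of $E$. The marginals $\tau_A,\tau_B,\tau_E$ all have full rank.

Given an even operator $O$ on $A\cup B$, let $O_E$ have entries $\overline{O_{\alpha\beta}}$. It is even, and
\[
\langle OO_E\rangle_\Psi=\sum_{\alpha,\beta}\sqrt{p_\alpha p_\beta}\,|O_{\alpha\beta}|^2=\|O\|_\tau^2,\qquad\|O_E\|_{\tau_E}=\|O\|_\tau .
\]
Taking $O=O_AO_B$, we see that it suffices to prove
\begin{equation}\label{finner}
|\langle O_AO_BO_E\rangle_\Psi|\le\|O_A\|_{\tau_A}\|O_B\|_{\tau_B}\|O_E\|_{\tau_E}
\end{equation}
for all even operators. This has the form of Finner's inequality for triangle networks~\cite{Finner}, although $\Psi$ need not arise from such a network.

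Put each of the three marginals in normal form, and let $M$ be the covariance matrix of $\Psi$. Its diagonal blocks $M_{ii}$ now connect only the two Majorana operators of a single mode. The matrix $g=\bigoplus_i(1-M_{ii}^2)^{1/2}$ is diagonal, with entry $g_a=(1-\nu_j^2)^{1/2}>0$ when $\gamma_a$ belongs to mode $j$.

For an even set $J$ within one part, form the ordered product of the $\gamma_a$ with $a\in J$. Replace each complete mode pair $\gamma_{2j-1}\gamma_{2j}$ by $\gamma_{2j-1}\gamma_{2j}-M_{2j-1,2j}$, and divide by $\prod_{a\in J}g_a^{1/2}$. Call the result $e_J$.

The $e_J$ form an orthonormal basis of the even operators of that part, in the norm of its marginal. Indeed, the inner product factorizes over modes. On one mode, the four operators
\[
1,\qquad\gamma_1,\qquad\gamma_2,\qquad\gamma_1\gamma_2-M_{12}
\]
are orthogonal, with squared norms $1$, $\sqrt{1-\nu^2}$, $\sqrt{1-\nu^2}$ and $1-\nu^2$.

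By inclusion--exclusion, the subtractions remove exactly those Wick pairings that contain a pair within one part. Let $M'$ be $M$ with its diagonal blocks set to zero. Then
\[
\langle e_{J_1}e_{J_2}e_{J_3}\rangle_\Psi=\Pf K_{J_1\cup J_2\cup J_3},\qquad K=g^{-1/2}M'g^{-1/2}.
\]
Here $R=g^{-1/2}Kg^{1/2}=g^{-1}M'$. Since $\Psi$ is pure, $M^2=1$. Writing $g_{ii}$ for the blocks of $g$, we obtain
\[
\sum_jR_{ij}R_{ij}^\dagger=g_{ii}^{-1}\Big(\sum_{j\ne i}M_{ij}M_{ji}\Big)g_{ii}^{-1}=g_{ii}^{-1}(1-M_{ii}^2)g_{ii}^{-1}=1 .
\]
Expanding the three operators in the $e_J$ and applying Lemma~\ref{l2} proves Eq.~(\ref{finner}).
\end{proof}

\textbf{Step 4: Proof of Theorem~\ref{t1}.} By continuity, assume that $\rho$ has full rank. Put $\sigma=\rho_A\otimes\rho_B$ and $\tau_0=\tau_A\otimes\tau_B$. As in Refs.~\cite{CLP,BSW}, the Gibbs variational principle gives
\begin{equation}\label{gibbs}
D(\rho\|\tau)-D(\rho_A\|\tau_A)-D(\rho_B\|\tau_B)\ge-\ln\tr e^{\ln\sigma-\ln\tau_0+\ln\tau}.
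\end{equation}
We use the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel (Ref.~\cite{SBT}, Corollary 3.3). For Hermitian matrices $H_j$, it states that
\[
\ln\big\|e^{\sum_jH_j}\big\|_2\le\int_{\mathbb R}dt\,\beta_0(t)\ln\Big\|\prod_je^{(1+it)H_j}\Big\|_2 ,
\]
where $\beta_0(t)=(\pi/2)/(1+\cosh\pi t)$ is a probability density.

Choose, in order, the five matrices $\frac14\ln\sigma$, $-\frac14\ln\tau_0$, $\frac12\ln\tau$, $-\frac14\ln\tau_0$, $\frac14\ln\sigma$. The squared norm on the left is then the trace in Eq.~(\ref{gibbs}). With $z=(1+it)/4$, the squared norm on the right is
\[
\|\sigma^z\tau_0^{-z}\tau^{2z}\tau_0^{-z}\sigma^z\|_2^2=\tr\big(Y_{\bar z}\,\tau^{2z}\,Y_z\,\tau^{2\bar z}\big),\qquad Y_z=\tau_0^{-z}\sigma^{1/2}\tau_0^{-\bar z}.
\]
Write $\tau^{2z}=\tau^{1/4}\tau^{it/2}\tau^{1/4}$. By Cauchy--Schwarz, this trace is at most $\|Y_{\bar z}\|_\tau\|Y_z\|_\tau$.

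Now $Y_z$ is a product of even operators on $A$ and $B$. Its factor on $A$ has norm
\[
\|\tau_A^{-z}\rho_A^{1/2}\tau_A^{-\bar z}\|_{\tau_A}=\|\tau_A^{-it/4}\rho_A^{1/2}\tau_A^{it/4}\|_2=1,
\]
and likewise on $B$. Lemma~\ref{l3} gives $\|Y_z\|_\tau\le1$, and the same holds for $Y_{\bar z}$. The trace in Eq.~(\ref{gibbs}) is therefore at most one. This proves Eq.~(\ref{super}).

For Eq.~(\ref{min}), mix $\rho$ slightly with the maximally mixed state, so that $\|M\|<1$; the general case follows by continuity. Take $\tau=\rho^{\rm G}$. Since $\ln\tau$ is quadratic, $D(\rho\|\tau)=S(\tau)-S(\rho)$, and likewise for both marginals. Equation~(\ref{super}) becomes $I(A{:}B)_\rho\ge I(A{:}B)_\tau$.

It remains to estimate the Gaussian value. Split $M=M_0+M_1$ into its block-diagonal and off-diagonal parts, and define
\[
\varphi(x)=\tfrac12\big[(1+x)\ln(1+x)+(1-x)\ln(1-x)\big],\qquad h(t)=\tr\varphi(M_0+tM_1).
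\]
The normal form gives $I(A{:}B)_\tau=[h(1)-h(0)]/2$. Also $h'(0)=0$, because $\varphi'(M_0)$ is block diagonal.

For $0\le t\le1$ we have $\|M_0+tM_1\|\le\|M\|$, since $M_0\pm M_1$ are unitarily equivalent. In an eigenbasis of $M_0+tM_1$, the derivative $h''(t)$ is the sum of the $|(M_1)_{ab}|^2$ weighted by divided differences of $\varphi'$. As $\varphi''(x)=1/(1-x^2)$, these weights lie between $1$ and $1/(1-\|M\|^2)$. Hence
\begin{equation}\label{quad}
\tfrac14\|M_1\|_2^2\le I(A{:}B)_\tau\le\frac{\|M_1\|_2^2}{4(1-\|M\|^2)} .
\end{equation}
Changing basis from Majorana operators to $c,c^\dagger$ shows that $\frac14\|M_1\|_2^2$ equals the right side of Eq.~(\ref{min}). This completes the proof.\hfill$\square$

\subsection{Implications for the Informational Distance}

We now prove the bounds in Theorem~\ref{t2}. Write $C(r)=\langle c_0^\dagger c_r\rangle$, $F(r)=\langle c_0c_r\rangle$ and $q(r)=|C(r)|^2+|F(r)|^2$.

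\textbf{From two sites to blocks.} Each row of $M$ has norm at most one, so $\sum_rq(r)<\infty$. Thus $C$, $F$ and $Q$ all tend to zero.

The product of the two one-site states is diagonal, with entries $(p_a)=((1-n)^2,v,v,n^2)$. The two-site state differs from it by a matrix $\delta$. This matrix has diagonal entries $\pm Q$, entries of modulus $|C|$ between $01$ and $10$, and entries of modulus $|F|$ between $00$ and $11$. Taylor expansion of the relative entropy gives, as $r\to\infty$,
\begin{equation}\label{two}
I(r)=\frac{1+o(1)}2\sum_{a,b}|\delta_{ab}|^2\,\frac{\ln p_a-\ln p_b}{p_a-p_b}
\le(1+o(1))\left[\frac{q(r)}v+\frac{Q(r)^2}{2v^2}\right].
\end{equation}
The quotient means $1/p_a$ when $p_a=p_b$, and it is always at most $(p_ap_b)^{-1/2}$.

For each $r\le L$, exactly $r$ pairs at separation $r$ join the two blocks. Equation~(\ref{min}) therefore gives $\mathcal I(L)\ge4\sum_{r\le L}rq(r)$. By Eq.~(\ref{two}), $q(r)\ge(1-\epsilon)vI(r)-Q(r)^2/(2v)$ for large $r$. The hypothesis on $Q$ now yields Eq.~(\ref{cost}).

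\textbf{The cost of a contracting scale ($\kappa>0$).} Equation~(\ref{two}) also gives $\sum_rI(r)<\infty$, which forces $X>1$ in part (a). Inserting $I(r)\ge ar^{-X}$ in Eq.~(\ref{cost}) gives $\mathcal I(L)\ge a'L^{2-X}$. In terms of the slope of Ref.~\cite{LT2}, the growth exponent is $2-X=4\kappa/(1+2\kappa)$. A positive asymptotic slope is thus incompatible with logarithmic block information.

\textbf{A metric distance is uniform.} For part (b) we use Fekete's argument. Fix $m\ge r_1$ and write any large $r$ as $jm+r'$, with $r_1\le r'<r_1+m$. Subadditivity gives $d_E(r)\le j\,d_E(m)+d_E(r')$, so $\limsup_rd_E(r)/r\le d_E(m)/m$. Consequently $\bar G$ exists and equals $\inf_{m\ge r_1}d_E(m)/m$.

For any $G'>\bar G$ we have $d_E(r)\le G'r$ at large $r$. Equation~(\ref{cost}) then gives
\[
\mathcal I(L)\ge\frac{4v(1-\epsilon)}{G'^2}\ln L-O(1).
\]
Hence $c\ge12v/G'^2>0$. Letting $G'$ decrease to $\bar G$ proves Eq.~(\ref{Gbound}). In particular, no state in this class that obeys an area law can have a metric $d_E$.

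\section{Analytical Validation}

We first prove the optimality claims of Theorem~\ref{t2}. We then compare the bound with the XX benchmark.

\textbf{Test 1: States that saturate the bounds.} Fix $1<X\le2$, a scale $G_0>0$ and a large integer $r_0$. We construct a half-filled state with exactly
\begin{equation}\label{target}
d_E(r)=G_0\max(r,r_0)^{X/2}\qquad(r\ge1).
\end{equation}
This function is nondecreasing and subadditive, so it defines a metric.

A half-filled Gaussian state with $F=0$ has $I(r)=2\varphi(2|C(r)|)$. Define $y(r)>0$ by $2\varphi(2y(r))=d_E(r)^{-2}$, which is possible for large $r_0$. Then $y$ is nonincreasing, and $y(r)\le1/(2d_E(r))$ because $\varphi(x)\ge x^2/2$.

Set $C(r)=\varepsilon_ry(r)$, where $\varepsilon_r=\pm1$ are the Rudin--Shapiro signs. They satisfy $|\sum_{r=1}^{m}\varepsilon_re^{ir\theta}|\le5\sqrt m$ for all $m$ and $\theta$~\cite{RudinRS}. Summation by parts shows that the Fourier series of $C$ converges uniformly, with
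\[
\Big|\sum_{r\ge1}C(r)e^{ir\theta}\Big|\le5\sum_{m\ge1}\frac{y(m)}{\sqrt m}=O\big(r_0^{(1-X)/2}\big).
\]
Consider the momentum distribution $n(\theta)=\frac12+2\sum_{r\ge1}C(r)\cos r\theta$. The quantity $\eta=\sup_\theta|2n(\theta)-1|$ tends to zero as $r_0\to\infty$. For large $r_0$, $n(\theta)$ therefore defines a Gaussian state that obeys Eq.~(\ref{target}) and has $\|M\|\le\eta$. Since $Q=-C^2$ and $X>1$, it also satisfies $\sum_rrQ(r)^2<\infty$.

At most $r$ pairs at separation $r$ join the two blocks, so the upper bound in Eq.~(\ref{quad}) gives
\[
\mathcal I(L)\le\frac1{1-\eta^2}\sum_{r<2L}\frac r{d_E(r)^2}.
\]
For $X<2$ this is $O(L^{2-X})$, matching part (a). For $X=2$ we have $\bar G=G_0$ and $12v=3$, and together with part (b),
\[
3\le c\,\bar G^2\le\frac3{1-\eta^2}.
\]
Since $\eta$ can be arbitrarily small, the constant is optimal at every $\bar G$. This completes the proof of Theorem~\ref{t2}.\hfill$\square$

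\textbf{Test 2: The XX benchmark.} The XX ground state is Gaussian, so the first inequality in Eq.~(\ref{min}) is an equality. Here $C(r)=\sin(\pi r/2)/(\pi r)$. Thus $I(r)\sim4/(\pi r)^2$ at odd $r$, which gives the uniform scale $\pi/2$ on that sublattice.

At even $r$ the distance is infinite, so part (b) does not apply. Equation~(\ref{cost}) still does, and gives $c\ge6/\pi^2$. This is consistent with the exact value $c=1$~\cite{JK}.

\section{Interpretation and Scope}

Theorem~\ref{t1} assumes no Hamiltonian, purity or translation invariance. Applying the free-fermion formula to the correlation matrix of an interacting state can only underestimate its mutual information. The resulting informational distance is therefore a rigorous upper bound, both for sites and for blocks.

Theorem~\ref{t2} needs a condition on density correlations. The equal mixture of the empty and the filled chain has $I(r)=\mathcal I(L)=\ln2$, so its distance is a metric with $\bar G=c=0$. The condition we use holds whenever $Q(r)=O(r^{-1-\epsilon})$ for some $\epsilon>0$.

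The fermionic basis is also essential. In the XX chain the transverse spin correlation decays as $r^{-1/2}$~\cite{McCoy}. By Pinsker's inequality, the two-\emph{spin} mutual information is then at least of order $1/r$, although $c=1$. Our results do not determine the two-spin exponents of the XXZ chain.

Uniformity in Theorem~\ref{t2} is meant on average: $\bar G$ is the limit of the running mean of $G(r)=d_E(r+1)-d_E(r)$, and bounded lattice oscillations of $G(r)$ are not excluded. Optimality is established at half filling and among mixed states. Ground states of local Hamiltonians may obey a stronger bound.

\section{Discussion and Outlook}

We have proved that fermionic Gaussian states minimize mutual information at a fixed two-point function. This links the informational distance to the information carried across a cut. Within the class of Theorem~\ref{t2}, an area law excludes a metric distance, and logarithmic growth permits only $X=2$. Smaller exponents require power-law growth. The amplitude of the distance, which the slope test discards, gives a lower bound on $c$.

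\vspace{0.5em}
\noindent\textbf{Outlook.} Three directions follow.

(i) \textbf{Many regions.} Iterating Eq.~(\ref{super}) gives $D(\rho\|\tau)\ge\sum_iD(\rho_{A_i}\|\tau_{A_i})$ for any disjoint regions $A_i$. It would be useful to know what survives when the regions overlap.

(ii) \textbf{Higher dimensions.} On $\mathbb Z^d$, Eq.~(\ref{two}) shows that $I$ is summable whenever $Q^2$ is. A metric would require $I(x)\ge\mathrm{const}/|x|^2$, which is not summable for $d\ge2$. A fermionic distance in higher dimensions therefore needs a different calibration.

(iii) \textbf{Ground states.} The best constant in Eq.~(\ref{Gbound}) for ground states of local Hamiltonians remains open.

\begin{thebibliography}{99}
\bibitem{WVHC} M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. \textbf{100}, 070502 (2008).
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).
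\bibitem{LT1} B. Leighton-Trudel, \emph{Emergent Distance and Metricity of Mutual Information in 1D Quantum Chains}, arXiv:2507.09749.
\bibitem{LT2} B. Leighton-Trudel, \emph{Scaling of a Mutual-Information Distance in One-dimensional Quantum Spin Chains}, arXiv:2512.00649.
\bibitem{GM} A. D. Gottlieb and N. J. Mauser, \emph{Properties of nonfreeness: an entropy measure of electron correlation}, arXiv:quant-ph/0608171; see Proposition 3 for superadditivity.
\bibitem{Tarabunga} P. S. Tarabunga \emph{et al.}, \emph{Computable fermionic non-Gaussianity from the covariance matrix}, arXiv:2607.02242, Appendix D.
\bibitem{CLP} \'A. Capel, A. Lucia, and D. P\'erez-Garc\'ia, \emph{Superadditivity of quantum relative entropy for general states}, arXiv:1705.03521.
\bibitem{WGC} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 080502 (2006).
\bibitem{Park} J. Park, J. Lee, S.-W. Ji, and H. Nha, \emph{Quantifying non-Gaussianity of quantum-state correlation}, arXiv:1711.06852.
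\bibitem{Wolf} M. M. Wolf, Phys. Rev. Lett. \textbf{96}, 010404 (2006).
\bibitem{Bravyi} S. Bravyi, Quantum Inf. Comput. \textbf{5}, 216 (2005).
\bibitem{Harrow} A. W. Harrow, \emph{The Church of the Symmetric Subspace}, arXiv:1308.6595.
\bibitem{Vontobel} P. O. Vontobel, IEEE Trans. Inf. Theory \textbf{59}, 6018 (2013).
\bibitem{Onishi} N. Onishi and S. Yoshida, Nucl. Phys. \textbf{80}, 367 (1966).
\bibitem{RudinBook} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed. (McGraw-Hill, 1987).
\bibitem{Finner} H. Finner, Ann. Probab. \textbf{20}, 1893 (1992); M.-O. Renou \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 070403 (2019).
\bibitem{BSW} M. Berta, D. Sutter, and M. Walter, \emph{Quantum Brascamp-Lieb Dualities}, arXiv:1909.02383.
\bibitem{SBT} D. Sutter, M. Berta, and M. Tomamichel, \emph{Multivariate Trace Inequalities}, Commun. Math. Phys. \textbf{352}, 37 (2017), arXiv:1604.03023.
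\bibitem{RudinRS} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959).
\bibitem{JK} B.-Q. Jin and V. E. Korepin, J. Stat. Phys. \textbf{116}, 79 (2004).
\bibitem{McCoy} B. M. McCoy, Phys. Rev. \textbf{173}, 531 (1968).
\end{thebibliography}

\end{document}
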